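# One-pass Bernstein–von Mises theorems at the batch rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Choi, Kim and Chae proved that a warm-started Gaussian filter, updated once per observation, satisfies a Bernstein–von Mises theorem with total variation error $O(p\log^2t/\sqrt t)$. Here $p$ is the dimension and $t$ the sample size. For generalized linear models their constant depends on $p$. We prove the bound $O(p\log t/\sqrt t)$ with dimension-free constants, for a class of models containing logistic regression with sub-Gaussian design, and show that it is sharp for this filter. We then give a streaming correction that attains $O(p/\sqrt t)$. No procedure can approximate both the posterior and its Bernstein–von Mises limit at a better rate. The warm start can be omitted if the initial precision is of order $p$.

## 1. Introduction

Let $\ell_1,\ell_2,\dots$ be negative log-likelihoods on $\mathbb R^p$, with true parameter $\theta_\star$. The one-pass filter is $\Pi_t=N(\theta_t,\Omega_t^{-1})$, where for $t>t_0$

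$$
g_t=\nabla\ell_t(\theta_{t-1}),\quad H_t=\nabla^2\ell_t(\theta_{t-1}),\quad
\Omega_t=\Omega_{t-1}+H_t,\quad \theta_t=\theta_{t-1}-\Omega_t^{-1}g_t. \tag{1}
$$

Put $L_t=\sum_{s\le t}\ell_s$, $\hat\theta_t=\arg\min L_t$ and $F_t=\nabla^2L_t(\theta_\star)$. Let $\pi_t$ be the exact posterior and $Q_t=N(\hat\theta_t,F_t^{-1})$ its Bernstein–von Mises (BvM) limit. With $d$ denoting total variation distance, the criterion of [1] is

$$D_t(\nu)=\max\{d(\nu,Q_t),\ d(\nu,\pi_t)\}.$$

### Previous results

The best one-pass result I know of is that of Lee, Choi, Kim and Chae [1, Theorems 3.1 and 3.2]. They start (1) from a batch fit to $t_0\asymp p\log(p\vee3)+\alpha$ observations. With probability at least $1-4e^{-\alpha}$, for all $t\gtrsim t_0$, they obtain

$$
\|\theta_t-\theta_\star\|^2\lesssim\frac{p\log t+\alpha}{t},\qquad
d(\Pi_t,Q_t)\lesssim\frac{(p\log t+\alpha)\log(t/t_0)}{\sqrt t}. \tag{2}
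$$

Their constants depend on an upper bound for each Hessian and a lower bound for the average Hessian. For rank-one Hessians, taking traces shows that the ratio of these bounds is at least $p$. Thus (2) does not determine the dimension dependence for generalized linear models. The authors point out this gap between one-pass and batch learning and conjecture that it can be reduced [1, §3.3].

For comparison, the batch BvM theorem holds in regular generalized linear models when $t\gg p^2$ (Katsevich [3]). The mini-batch theorem of Lee, Choi and Chae [2] uses batches of size $\gg\log^4t$ in fixed dimension and $\gg p^3$ when $\log p\asymp\log t$. Convergence results for logistic regression without a warm start [5, 6] modify (1) by truncating the Hessian weights. Ohn [7] studies predictive regret of approximate online posteriors, which is a different criterion.

### What is new

For i.i.d. data we prove the following, with dimension-free constants.

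1. The filter (1) has squared estimation error $O(p/t)$ and $D_t(\Pi_t)=O(p\log t/\sqrt t)$. Covariates of norm $\asymp\sqrt p$ are allowed.
2. The remaining logarithm is necessary for this filter.
3. A streaming correction gives $D_t=O(p/\sqrt t)$, which is optimal among all procedures. For generalized linear models it keeps the $O(p^2)$ memory and time per observation.
4. A warm start of length $O(p)$ suffices. Alternatively, no warm start is needed if $\Omega_0$ is a large constant multiple of $pI$.

Theorem 3 also improves (2) under the non-i.i.d. hypotheses of [1], with one of those hypotheses dropped.

## 2. Results

### Assumptions

Let the $\ell_s$ be i.i.d. random convex $C^4$ functions on $\mathbb R^p$. Fix $r>0$ and $K\ge\max(1,2r)$, and put

$$\mathcal B=\{\theta:\|\theta-\theta_\star\|\le r\},\qquad f(\theta)=\mathbb E[\ell_1(\theta)-\ell_1(\theta_\star)],\qquad \xi_s=\nabla\ell_s(\theta_\star).$$

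**(H1)** We have $\mathbb E\xi_1=0$ and $\mathbb Ee^{|u^\top\xi_1|/K}\le2$ for every unit vector $u$. Also $\nabla^2f\succeq I/K$ on $\mathcal B$.

**(H2)** There are random seminorms $N_s$, with $(\ell_s,N_s)$ i.i.d., such that $\mathbb Ee^{N_s(u)^2/K}\le2$ for every unit vector $u$, and

$$|\nabla^k\ell_s(\theta)[u_1,\dots,u_k]|\le N_s(u_1)\cdots N_s(u_k)\qquad(\theta\in\mathcal B,\ k=2,3,4).$$

Define

$$h=\min_{\|\theta-\theta_\star\|=r/2}f(\theta)\ge \frac{r^2}{8K},\qquad \mathcal W=\{\theta\in\mathcal B:f(\theta)\le h\}.$$

By convexity, $\mathcal W$ lies within distance $r/2$ of $\theta_\star$.

**Example: logistic regression.** Let $\ell_s(\theta)=\varphi(x_s^\top\theta)-y_sx_s^\top\theta$ with $\varphi(z)=\log(1+e^z)$, and let the model be correctly specified. Suppose $\|\theta_\star\|\le\beta$ and, for all unit $u$,

$$\mathbb Ee^{(u^\top x)^2/\kappa}\le2,\qquad \mathbb E(u^\top x)^2\ge1/\kappa.$$

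Then (H1), (H2) and $0\in\mathcal W$ hold with $K,r$ depending only on $\kappa,\beta$.

Indeed, (H2) holds with $N_s(u)=|u^\top x_s|$, and $|u^\top\xi_s|\le N_s(u)$. For $\theta\in\mathcal B$ and $a=a(\kappa,\beta,r)$ large, Cauchy–Schwarz gives

$$u^\top\nabla^2f(\theta)u\ge\varphi''(a)\Big(\kappa^{-1}-\sqrt{\mathbb E(u^\top x)^4\,\mathbb P(|x^\top\theta|>a)}\Big)\ge\frac{\varphi''(a)}{2\kappa}.$$

The case $r=1$ and convexity give $f(\theta)\ge c(\kappa,\beta)\|\theta-\theta_\star\|$ when $\|\theta-\theta_\star\|\ge1$. Since $f(0)\le C(\kappa)\beta^2$, a large enough $r$ gives $0\in\mathcal W$.

### Initialization and priors

Let $q\ge p$ be a confidence parameter and $m\ge q$ an integer. We allow either of two starts.

- **Cold start.** Take $t_0=0$, $\Omega_0=mI$ and any fixed $\theta_0\in\mathcal W$.
- **Warm start, as in [1].** Take $t_0=m$. Let $\theta_m$ be the posterior mode under a prior $N(\mu,P^{-1})$, and let $\Omega_m=P+\nabla^2L_m(\theta_m)$. Assume $\|P\|\le Kq$ and $\|P(\mu-\theta_\star)\|\le Kq$.

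The exact posterior is $\pi_t\propto e^{-L_t-V}$, where $V$ is any convex $C^1$ function with $\|\nabla V\|\le Km$ on $\mathcal B$. When $m\ge(1+r)q$, this includes the flat prior and the Gaussian priors of both starts.

### The corrected filter

For a 3-tensor $T$ and a matrix $A$, let $T[A]$ be the vector with entries $\sum_{j,k}T_{ijk}A_{jk}$. Run (1) unchanged. Starting from $\Gamma_{t_0}=0$, also compute

$$
\Sigma_t=\sum_{s=t_0}^t(\theta_s-\theta_t)(\theta_s-\theta_t)^\top,\qquad
\Gamma_t=\Gamma_{t-1}+\nabla^3\ell_t(\theta_{t-1})[\Sigma_{t-1}].
$$

Report

$$
\tilde\Pi_t=N(\tilde\theta_t,\Omega_t^{-1}),\qquad \tilde\theta_t=\theta_t-\frac1{2t}\Omega_t^{-1}\Gamma_t. \tag{3}
$$

The matrix $\Sigma_t$ is obtained from running sums of $\theta_s$ and $\theta_s\theta_s^\top$. In logistic regression the increment of $\Gamma_t$ is $\varphi'''(x_t^\top\theta_{t-1})(x_t^\top\Sigma_{t-1}x_t)x_t$, so each step costs $O(p^2)$. The correction uses new observations to estimate the linearization error made on observations already discarded.

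**Theorem 1 (upper bounds).** Assume (H1) and (H2). There are $M,C$, depending only on $K,r$, such that the following holds for $q\ge p$, $m\ge Mq$ and either start. Put $m_t=m+\log\log(3+t)$.

(a) With probability at least $1-e^{-q}$,

$$\|\theta_t-\theta_\star\|^2\le \frac{Cm_t}{m+t}\quad\text{for all }t\ge t_0,$$

and, for all $t\ge m^2$,

$$
D_t(\Pi_t)\le\frac{Cm_t\log t}{\sqrt t},\qquad
D_t(\tilde\Pi_t)\le\frac{Cm_t}{\sqrt t},\qquad
\|\tilde\theta_t-\hat\theta_t\|\le\frac{Cm_t}{t}.
$$

(b) For each fixed $t$ in these ranges, the same bounds hold with $m$ in place of $m_t$, with probability at least $1-2e^{-q}$.

The rates in the introduction follow by taking $q=p+\alpha$ and $m=\lceil Mq\rceil$. For $t<m^2$ the total variation bounds would be trivial.

**Theorem 2 (lower bounds).** In Theorem 1, consider logistic regression with $x_s\sim N(0,I_p)$ and $\|\theta_\star\|=\beta>0$. Suppose $m\le Bp$. There are $c,C>0$, depending only on $K,r,\beta,B$, such that for each $t\ge Cp^2$ the following hold with probability at least $1-3e^{-q}-C/(p\log t)$.

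(a) For either start,

$$\min\{d(\Pi_t,Q_t),\ d(\Pi_t,\pi_t)\}\ge c\min\{1,\ p\log t/\sqrt t\}.$$

(b) Under the flat prior, every probability measure $\nu$ satisfies $D_t(\nu)\ge cp/\sqrt t$.

In this model with the flat prior, let $p\to\infty$ with $t\ge Cp^2$. Then $D_t(\Pi_t)\to0$ in probability if and only if $t\gg p^2\log^2p$. In contrast, $D_t(\tilde\Pi_t)\to0$ if and only if $t\gg p^2$. The optimality in (b) concerns $D_t$; it is not claimed for the distance to $\pi_t$ alone.

The last result is deterministic and does not use (H1) or (H2). Its hypotheses follow from (A0)–(A3) and (A5) of [1], on the events specified there. Their fluctuation assumption (A4) is not needed.

**Theorem 3 (the setting of [1]).** Let $\alpha>0$ and $\zeta_t=p+\alpha+\log t$. Warm-start (1) at time $t_0$ with prior $N(\mu,P^{-1})$, where $\|P\|\le K$. Suppose that:

- on $\mathcal B$, each $\nabla^2\ell_s$ has norm at most $K$ and is $K$-Lipschitz;
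- $\sum_{s\le t}\nabla^2\ell_s(\vartheta_s)\succeq tI/K$ for all $t\ge t_0$ and all $\vartheta_1,\dots,\vartheta_t\in\mathcal B$;
- $\|\theta_{t_0}-\theta_\star\|^2\le K\zeta_{t_0}/t_0$, and $\|\hat\theta_t-\theta_\star\|^2\le K\zeta_t/t$ for all $t\ge t_0$.

There are $M,C$, depending only on $K,r$, such that if $t_0\ge M(p+\alpha)$, then for all $t\ge t_0$

$$
\|\theta_t-\theta_\star\|^2\le\frac{C\zeta_t}t,\qquad
d(\Pi_t,Q_t)\le C\,\frac{b_0+\zeta_t\log(et/t_0)}{\sqrt t},
$$

where $b_0=\|P(\mu-\theta_\star)\|$ satisfies $b_0\le C\sqrt{t_0\zeta_{t_0}}$.

If the $\nabla^3\ell_s$ also exist and are $K$-Lipschitz on $\mathcal B$, a streaming correction with $O(p^3)$ memory removes the factor $\log(et/t_0)$.

For the choice of $t_0$ in (2), this gives $d(\Pi_t,Q_t)\lesssim(p+\log t+\alpha)\log t/\sqrt t$. The product $p\log t$ in (2) is thus replaced by a sum.

## 3. Notation and concentration

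In Sections 3–6, the constants $c,C$ depend only on $K,r$. They do not depend on $M$, which is chosen last and large. The symbol $O(a)$ denotes a quantity of norm at most $Ca$. For a matrix, $A\asymp a$ means $caI\preceq A\preceq CaI$. We write $\|\cdot\|_1$ for the nuclear norm, and $\mathbb E_{s-1}$ for expectation given $(\ell_j,N_j)_{j<s}$.

Put

$$\Delta_t=\theta_t-\theta_\star,\qquad S_t=\sum_{s\le t}\xi_s,\qquad T=\nabla^3f(\theta_\star),$$

$$n_t=m+t,\qquad \tau_t=\log(en_t/m),\qquad \epsilon_t^2=\frac{q+\log\tau_t}{n_t}.$$

Sums involving $\Delta_s$ start at $s=t_0$. Since $q+\log\tau_t\le q\tau_t$,

$$\epsilon_t^2\le\min\{1/M,\ C(m/n_t)^{3/4}\}. \tag{4}$$

By (H2) and $\nabla f(\theta_\star)=0$, the first four derivatives of $f$ have operator norm at most $C$ on $\mathcal B$. In particular, $\|T[A]\|\le C\|A\|_1$.

Define $G_s=H_s\Delta_{s-1}-g_s$ and

$$R_s=G_s+\xi_s=\int_0^1\big[\nabla^2\ell_s(\theta_{s-1})-\nabla^2\ell_s(\theta_\star+a\Delta_{s-1})\big]\Delta_{s-1}\,da.$$

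The recursion (1) gives $\Omega_s\Delta_s=\Omega_{s-1}\Delta_{s-1}+G_s$. Summing yields the basic identity

$$
\Omega_t\Delta_t+S_t=\Omega_{t_0}\Delta_{t_0}+S_{t_0}+\sum_{s=t_0+1}^tR_s. \tag{5}
$$

Let $I_s=\mathbf 1\{s>t_0,\ \theta_{s-1}\in\mathcal B\}$. For an adapted sequence $X$, put

$$\mathcal M_t(X)=\sum_{s\le t}\big(I_sX_s-\mathbb E_{s-1}[I_sX_s]\big).$$

Write $H_s^\star=\nabla^2\ell_s(\theta_\star)$.

**Lemma 4.** There is an event $\mathcal E$ of probability at least $1-e^{-q}$ on which the following hold.

**(E1)** For all $t\ge0$,
$$\|S_t\|+\|F_t-t\nabla^2f(\theta_\star)\|+\|\mathcal M_t(H)\|+\|\mathcal M_t(G)\|\le Cn_t\epsilon_t.$$

**(E2)** For all $t\ge0$,
$$\|\mathcal M_t(R)\|\le Cq+C\sum_{s\le t}I_s\|\Delta_{s-1}\|^4,\qquad
\|\mathcal M_t(H-H^\star)\|\le Cq+C\sum_{s\le t}I_s\|\Delta_{s-1}\|^2.$$

**(E3)** For all $t\ge m$ and $\theta\in\mathcal B$,
$$\|\nabla^2L_t(\theta)-F_t\|\le C\big(t\|\theta-\theta_\star\|+\sqrt{qt}\big).$$

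**(E4)** For all $t\ge m^2$,
$$\Big\|\sum_{s\le t}I_s\mathbf 1\{\operatorname{tr}\Sigma_{s-1}\le mt^{1/4}\}\,(\nabla^3\ell_s-\nabla^3f)(\theta_{s-1})[\Sigma_{s-1}]\Big\|\le Cmt.$$

*Proof.* Let $X_s$ be real adapted variables with $\mathbb E_{s-1}[X_s^2e^{|X_s|/b}]\le v_s$, where $v_s$ is predictable. For fixed $0<\eta\le1/b$ and $y>0$, with probability at least $1-2e^{-y}$,

$$\Big|\sum_{s\le t}(X_s-\mathbb E_{s-1}X_s)\Big|\le\eta\sum_{s\le t}v_s+\frac y\eta\quad\text{for all }t. \tag{6}$$

Indeed, $e^z\le1+z+z^2e^{|z|}$ shows that $\exp\{\pm\eta\sum(X_s-\mathbb E_{s-1}X_s)-\eta^2\sum v_s\}$ is a supermartingale, and Ville's maximal inequality applies.

Fix a $1/4$-net $\mathcal N$ of the unit sphere with $|\mathcal N|\le9^p$. Then $\|v\|\le2\max_{u\in\mathcal N}|u^\top v|$ for vectors, $\|A\|\le2\max_{u\in\mathcal N}|u^\top Au|$ for symmetric matrices, and the unit ball lies in $2\operatorname{conv}\mathcal N$ (see [12, Ch. 4]). We apply scalar bounds to each $u\in\mathcal N$. Since $q\ge p$, large enough constants make the total failure probability in each of the four parts at most $e^{-q}/4$.

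When $I_s=1$, convexity and (H2) give

$$
\begin{aligned}
|u^\top R_s|&\le N_s(u)N_s(\Delta_{s-1})\min\{2,N_s(\Delta_{s-1})\},\\
|u^\top(H_s-H_s^\star)u|&\le N_s(u)^2\min\{1,N_s(\Delta_{s-1})\}.
\end{aligned} \tag{7}
$$

Given the past, $N_s(\Delta_{s-1})$ is sub-Gaussian with scale $C\|\Delta_{s-1}\|\le Cr$.

*(E1).* All four sequences satisfy the hypothesis of (6), in each direction, with $b,v_s\le C$. On the block $2^jm\le n_t<2^{j+1}m$, use

$$y_j=C(q+\log(j+1)),\qquad \eta_j=c\sqrt{y_j/(2^jm)}\le1/b.$$

The resulting bound is $C\sqrt{y_j2^jm}\le Cn_t\epsilon_t$. Take a union bound over $j\ge0$.

*(E2).* In (7), use the constant in each minimum to bound the exponential, and the other term to bound the square. This gives $b\le C$, with $v_s=CI_s\|\Delta_{s-1}\|^4$ and $v_s=CI_s\|\Delta_{s-1}\|^2$ respectively. Apply (6) with $\eta=1/b$ and $y=Cq$.

*(E3).* For $\rho>0$, the function $\chi(a)=\rho a^3/(1+\rho a)$ is increasing and convex on $[0,\infty)$, and

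$$\chi(a)\le a^2\min(1,\rho a)\le2\chi(a).$$

Let $\theta=\theta_\star+\rho v\in\mathcal B$ with $\|v\|\le1$. As in (7),

$$|u^\top(\nabla^2\ell_s(\theta)-H_s^\star)u|\le N_s(u)^2\min\{1,\rho N_s(v)\}\le2\chi(N_s(u))+2\chi(N_s(v)).$$

Because $\chi\circ N_s$ is convex,

$$\|\nabla^2L_t(\theta)-F_t\|\le4\max_{u\in\mathcal N}\sum_{s\le t}\chi(2N_s(u)).$$

The variable $Y=\chi(2N_s(u))$ is at most $\min\{4N_s(u)^2,8\rho N_s(u)^3\}$. Hence $\mathbb Ee^{Y/(8K)}\le1+\mathbb E[Ye^{Y/(8K)}]\le1+C\rho$. For any constant $C'$, Markov's inequality then bounds the maximum by $C\rho t$ outside probability $9^pe^{-C'\rho t}$.

Take a union bound over $t\ge m$ and $\rho=2^j\sqrt{q/t}$, $j\ge0$, using $\sqrt{qt}\ge(q+\sqrt t)/2$. For a given $\theta$, choose the smallest such $\rho\ge\|\theta-\theta_\star\|$.

*(E4).* Fix $t\ge m^2$ and $u\in\mathcal N$. Let $X_s$ be $u^\top\nabla^3\ell_s(\theta_{s-1})[\Sigma_{s-1}]/(mt^{1/4})$ multiplied by the two indicators, which are predictable. When both equal one, write

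$$\Sigma_{s-1}/(mt^{1/4})=\sum_ia_iv_iv_i^\top,\qquad a_i\ge0,\quad \sum_i a_i\le1,\quad \|v_i\|=1.$$

Otherwise put all $a_i=0$. Set $Y_s=N_s(u)^2+\sum_ia_iN_s(v_i)^2$. Then $|X_s|\le Y_s^{3/2}$, and convexity gives $\mathbb E_{s-1}e^{Y_s/(2K)}\le2$.

Let $X_s'=X_s\mathbf 1\{Y_s\le C_0\sqrt t\}$. Outside probability $2te^{-C_0\sqrt t/(2K)}$, we have $X_s=X_s'$ for all $s\le t$. Also $|\mathbb E_{s-1}(X_s-X_s')|\le C/\sqrt t$.

Since $|X_s'|\le\sqrt{C_0}\,t^{1/4}Y_s$, inequality (6) applies to $X_s'$ with $b=4K\sqrt{C_0}\,t^{1/4}$ and $v_s=C$. Taking $\eta=1/b$ and $y=C\sqrt t$ gives

$$\Big|\sum_{s\le t}(X_s-\mathbb E_{s-1}X_s)\Big|\le Ct^{3/4}.$$

Multiply by $mt^{1/4}$. For $C_0$ large, a union bound over $u\in\mathcal N$ and $t\ge m^2\ge q^2$ finishes the proof. ∎

To prove both parts of Theorem 1 at once, define

$$
z_s=m+\frac{\|S_s\|^2}{n_s},\qquad
\Lambda_t=z_t+\sum_{s=0}^{t-1}\Big(\frac1{\sqrt{n_sn_t}}+\frac1{n_s\tau_t}\Big)z_s.
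$$

The weights in $\Lambda_t$ sum to at most 4. On $\mathcal E$, (E1) gives $z_s\le Cm_t$ for $s\le t$.

Bernstein's inequality gives $\|u^\top S_s\|_{L^{2q}}\le C(\sqrt{qs}+q)$. Passing to the Euclidean norm through $\mathcal N$ costs a factor $2\cdot9^{p/(2q)}\le6$. Thus $\|z_s\|_{L^q}\le Cm$, and Minkowski's inequality gives $\|\Lambda_t\|_{L^q}\le Cm$. With Markov's inequality, we obtain

$$
m\le\Lambda_t\le Cm_t\ \text{ for all $t$ on }\mathcal E,\qquad
\mathbb P(\Lambda_t>Cm)\le e^{-q}\ \text{ for each }t. \tag{8}
$$

Sections 4–6 take place on $\mathcal E$.

## 4. The batch quantities

For $t\ge m$, (E1) and (4) give $F_t\asymp t$. Define

$$\check\theta_t=\theta_\star-F_t^{-1}S_t,\qquad \check Q_t=N(\check\theta_t,F_t^{-1}).$$

Pinsker's inequality and the formula for Gaussian relative entropy show that, if $A,A'\asymp t$,

$$d\big(N(v,A^{-1}),N(v',A'^{-1})\big)\le C\sqrt t\,\|v-v'\|+C\sqrt p\,\|A-A'\|/t. \tag{9}$$

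**Lemma 5.** Both starts satisfy $\theta_{t_0}\in\mathcal W$ and $\Omega_{t_0}\asymp m$. For $t\ge m^2$, the minimizer $\hat\theta_t$ exists and is unique, $\pi_t$ is proper, and

$$
\|\hat\theta_t-\check\theta_t\|\le \frac{C\Lambda_t}t,\qquad
\int\|\theta-\theta_\star\|^4\,d\pi_t\le \frac{C\Lambda_t^2}{t^2},\qquad
D_t(\check Q_t)\le \frac{C\Lambda_t}{\sqrt t}.
$$

*Proof.* Let $t\ge m$. Integrating (E3) gives, for $\|\delta\|\le r$,

$$\nabla L_t(\theta_\star+\delta)=S_t+F_t\delta+O(q+t\|\delta\|^2). \tag{10}$$

Hence, for unit $v$ and $0<a\le r$,

$$v^\top\nabla L_t(\theta_\star+av)\ge cta-\|S_t\|-C(q+ta^2). \tag{11}$$

This is positive at $a=C_1\epsilon_t$ if $C_1$, and then $M$, is large. It remains positive after adding the $O(q)$ gradient of the warm-start prior. By convexity, the maximum likelihood estimator and the warm-start mode exist and lie within $C_1\epsilon_t$ of $\theta_\star$. On that ball $\nabla^2L_t\asymp t$ by (E3), which gives uniqueness. Taking $t=m$ proves the assertion about the warm start. For the cold start it holds by definition.

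Apply (10) at $\hat\theta_t$. Absorbing the quadratic term gives $\|\hat\theta_t-\theta_\star\|^2\le C\Lambda_t/t$. Applying (10) again gives $F_t(\hat\theta_t-\check\theta_t)=O(\Lambda_t)$.

Now let $t\ge m^2$, so that $\Lambda_t/t$ is small by (8). Put $U=L_t+V$ and $\rho=C_2\sqrt{\Lambda_t/t}$, with $C_2$ large. By (11), every radial derivative of $U$ at radius $\rho$ is at least $ct\rho/2\ge p/\rho$. Convexity extends this to larger radii.

Along each ray, the radial density $a^{p-1}e^{-U(\theta_\star+av)}$ therefore has logarithmic derivative at most $-1/\rho$ for $a\ge\rho$. Thus $\pi_t$ is proper and

$$\pi_t\big(\|\theta-\theta_\star\|>(1+y)\rho\big)\le e^{-y}\qquad(y\ge0).$$

This proves the moment bound. Both $\pi_t$ and $\check Q_t$ give $\mathcal B^c$ mass at most $C\Lambda_t/t\le1/2$.

We finish with a log-Sobolev argument, as used for Laplace approximations in [3, 8]. Let $\pi',Q'$ be $\pi_t,\check Q_t$ conditioned on $\mathcal B$. The Bakry–Émery inequality on a convex set (see [11]) states that

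$$\mathrm{KL}(\pi'\|Q')\le\frac1{2\lambda_{\min}(F_t)}\int\Big\|\nabla\log\frac{d\pi'}{dQ'}\Big\|^2d\pi'.$$

By (10), the gradient is $O(m+t\|\theta-\theta_\star\|^2)$. So the right side is at most $C\Lambda_t^2/t$, and Pinsker's inequality bounds $d(\check Q_t,\pi_t)$. The bound on $d(\check Q_t,Q_t)$ follows from (9). ∎

## 5. Stability

We subtract the martingale parts from the natural parameters $(\Omega_t,\Omega_t\Delta_t)$. What remains follows a perturbed, preconditioned gradient descent on $f$. This is a quantitative version of the ODE method [9].

**Lemma 6.** There is $\gamma=\gamma(K,r)\in(0,1/2]$ such that, for all $t\ge t_0$,

$$\theta_t\in\mathcal B,\qquad \Omega_t\asymp n_t,\qquad \|\Delta_t\|^2\le C(m/n_t)^\gamma.$$

*Proof.* As long as $\theta_s\in\mathcal B$ for $t_0\le s<t$, put

$$\bar\Omega_t=\Omega_t-\mathcal M_t(H)=\Omega_{t_0}+\sum_{s=t_0}^{t-1}\nabla^2f(\theta_s).$$

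Then $\bar\Omega_t\asymp n_t$, by Lemma 5 and $t_0\le m$. Define $\bar\theta_t$ by

$$\bar\Omega_t(\bar\theta_t-\theta_\star)=\Omega_t\Delta_t-\mathcal M_t(G).$$

We show by induction on $t$ that $\theta_s\in\mathcal B$ for $t_0\le s<t$ and $\bar\theta_t\in\mathcal W$. This holds at $t_0$, where $\bar\theta_{t_0}=\theta_{t_0}$.

Suppose it holds at $t$. By (E1) and (4), $\Omega_t\asymp n_t$. The identity

$$\Omega_t(\theta_t-\bar\theta_t)=\mathcal M_t(G)-\mathcal M_t(H)(\bar\theta_t-\theta_\star)$$

then gives

$$\|\theta_t-\bar\theta_t\|\le C\epsilon_t\le r/2. \tag{12}$$

Hence $\theta_t\in\mathcal B$. Since $\mathbb E_tG_{t+1}=\nabla^2f(\theta_t)\Delta_t-\nabla f(\theta_t)$, the definitions give

$$\bar\theta_{t+1}=\bar\theta_t-\bar\Omega_{t+1}^{-1}(v+w),$$

where

$$v=\nabla f(\bar\theta_t),\qquad w=\nabla f(\theta_t)+\nabla^2f(\theta_t)(\bar\theta_t-\theta_t)-\nabla f(\bar\theta_t)=O(\epsilon_t).$$

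The step has length at most $C/m\le r/2$, so it stays in $\mathcal B$. On $\mathcal B$ we have $\nabla^2f\preceq CI\preceq\bar\Omega_{t+1}$. Taylor's theorem yields

$$f(\bar\theta_{t+1})\le f(\bar\theta_t)-\tfrac12v^\top\bar\Omega_{t+1}^{-1}v+\tfrac12w^\top\bar\Omega_{t+1}^{-1}w.$$

Strong convexity gives $\|v\|^2\ge2f(\bar\theta_t)/K$. Therefore, for a constant $\gamma\in(0,1/2]$,

$$f(\bar\theta_{t+1})\le(1-\gamma/n_t)f(\bar\theta_t)+C\epsilon_t^2/n_t. \tag{13}$$

For $M$ large, $C\epsilon_t^2\le\gamma h$. Thus $\bar\theta_{t+1}\in\mathcal W$, which closes the induction.

Finally, $1-\gamma/n_t\le(n_t/n_{t+1})^\gamma$. By (4) and (13),

$$n_{t+1}^\gamma f(\bar\theta_{t+1})\le n_t^\gamma f(\bar\theta_t)+Cm^{3/4}n_t^{\gamma-7/4}.$$

Summing gives $f(\bar\theta_t)\le C(m/n_t)^\gamma$. Strong convexity and (12) complete the proof. ∎

## 6. Proof of Theorem 1

**Step 1: the estimation rate.** By Lemma 6, $I_s=1$ for every $s>t_0$. The integral formula for $R_s$ gives

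$$\mathbb E_{s-1}R_s=\tfrac12T[\Delta_{s-1}\Delta_{s-1}^\top]+O(\|\Delta_{s-1}\|^3).$$

Put $A_t=\sum_{s<t}\Delta_s\Delta_s^\top$. The initial terms in (5) are $O(m)$, so (E2) gives

$$\Omega_t\Delta_t+S_t=\tfrac12T[A_t]+O\Big(m+\sum_{s<t}\|\Delta_s\|^3\Big). \tag{14}$$

Suppose $\|\Delta_s\|^2\le C(m/n_s)^a$ for all $s$, where $0<a\le3/4$. Then the right side of (14) is $O(n_t(m/n_t)^a)$, and hence

$$\|\Delta_t\|^2\le C\|S_t\|^2/n_t^2+C(m/n_t)^{2a}.$$

By (E1) and (4), the exponent $a$ improves to $\min(2a,3/4)$. Starting from Lemma 6, we reach $a=3/4$ after a number of rounds depending only on $K,r$. One more round gives

$$
\|\Delta_t\|^2\le C\min\Big\{\frac{z_t}{n_t},\Big(\frac m{n_t}\Big)^{3/4}\Big\},\qquad
\|\Omega_t\Delta_t+S_t\|\le Cn_t\Big(\frac m{n_t}\Big)^{3/4}. \tag{15}
$$

Together with (8), this proves the estimation bounds. It also gives $\sum_s\|\Delta_s\|^3\le C\sum_s(m/n_s)^{9/8}\le Cm$. By the definition of $\Lambda_t$,

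$$
\operatorname{tr}A_t\le C\tau_t\Lambda_t,\qquad
\sum_{s<t}n_s\|\Delta_s\|^2+\Big(\sum_{s<t}\|\Delta_s\|\Big)^2\le Cn_t\Lambda_t. \tag{16}
$$

For the last term we used Cauchy–Schwarz in the form $(\sum\|\Delta_s\|)^2\le C\sum n_s^{-1/2}\sum z_sn_s^{-1/2}$.

**Step 2: the uncorrected filter.** Let $t\ge m^2$. We have $\Omega_{t_0}-F_{t_0}=O(m)$ and $\mathbb E_{s-1}(H_s-H_s^\star)=O(\|\Delta_{s-1}\|)$. Thus (E2) and (16) give

$$\|\Omega_t-F_t\|\le Cm+C\sum_{s<t}\|\Delta_s\|\le C\sqrt{t\Lambda_t}. \tag{17}$$

Now

$$\Omega_t(\theta_t-\check\theta_t)=\Omega_t\Delta_t+S_t+(\Omega_t-F_t)F_t^{-1}S_t,$$

and $\|S_t\|\le\sqrt{2t\Lambda_t}$. Therefore

$$\Omega_t(\theta_t-\check\theta_t)=\tfrac12T[A_t]+O(\Lambda_t). \tag{18}$$

By (9), (16), (17) and $p\le\Lambda_t$, we get $d(\Pi_t,\check Q_t)\le C\Lambda_t\log t/\sqrt t$. Lemma 5 gives the same bound for $D_t(\Pi_t)$.

**Step 3: the correction.** Third-derivative bias corrections are classical for batch estimators [10]. Here the term to be removed, $T[A_t]$, depends on the whole trajectory. We show that

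$$\Gamma_t=t\,T[A_t]+O(t\Lambda_t). \tag{19}$$

For $t_0<s\le t$, (15) gives

$$\operatorname{tr}\Sigma_{s-1}\le2\operatorname{tr}A_s+2s\|\Delta_{s-1}\|^2\le Cm(t/m)^{1/4}\le mt^{1/4},$$

since $m\ge M$ is large. So the indicators in (E4) equal one for these $s$, and

$$\Gamma_t=\sum_{s=t_0+1}^t\nabla^3f(\theta_{s-1})[\Sigma_{s-1}]+O(mt).$$

Replacing $\nabla^3f(\theta_{s-1})$ by $T$ changes the sum by at most

$$C\sum_{s=t_0+1}^t\|\Delta_{s-1}\|\operatorname{tr}\Sigma_{s-1}\le Ct(m/t)^{3/8}\cdot m(t/m)^{1/4}\le Cmt.$$

Expanding $\Sigma_{s-1}=\sum_{j<s}(\Delta_j-\Delta_{s-1})(\Delta_j-\Delta_{s-1})^\top$ gives

$$\|\Sigma_{s-1}-A_s\|_1\le2\|\Delta_{s-1}\|\sum_{j<s}\|\Delta_j\|+s\|\Delta_{s-1}\|^2.$$

Also

$$tA_t-\sum_{s=t_0+1}^tA_s=\sum_{j<t}j\,\Delta_j\Delta_j^\top.$$

By (16), these two displays imply $\|\sum_{s=t_0+1}^t\Sigma_{s-1}-tA_t\|_1\le Ct\Lambda_t$. This proves (19).

From (3), (18) and (19), $\|\tilde\theta_t-\check\theta_t\|\le C\Lambda_t/t$. By (9), (17) and Lemma 5,

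$$\|\tilde\theta_t-\hat\theta_t\|\le C\Lambda_t/t,\qquad D_t(\tilde\Pi_t)\le C\Lambda_t/\sqrt t.$$

Both parts of Theorem 1 now follow from (8). ∎

## 7. Proof of Theorem 2

Constants may now also depend on $\beta,B$. Take $t\ge C_3p^2$ with $C_3$ large, so that $t\ge m^2$. Work on $\mathcal E\cap\{\Lambda_t\le Cp\}$, which has probability at least $1-2e^{-q}$.

Put $u_\star=\theta_\star/\beta$ and $\omega(z)=-z\varphi'''(\beta z)$. The function $\omega$ is bounded and is positive for $z\ne0$. With $Z=u_\star^\top x$,

$$
\mathbb E[\omega(Z)xx^\top]=\mathbb E[\omega(Z)Z^2]\,u_\star u_\star^\top+\mathbb E[\omega(Z)]\,(I-u_\star u_\star^\top)\succeq cI. \tag{20}
$$

Hence $-u_\star^\top T[A]\ge c\operatorname{tr}A$ for every $A\succeq0$. In particular, the successive contributions to $T[A_t]$ cannot cancel.

### Part (a)

By (15), $\|S_s\|^2/n_s^2\le C\|\Delta_s\|^2+C(m/n_s)^{3/2}$. Therefore

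$$\operatorname{tr}A_t\ge cY-Cm,\qquad Y=\sum_{s=m}^{t-1}\frac{\|S_s\|^2}{s^2}.$$

Let $F=\operatorname{Cov}(\xi_1)=\nabla^2f(\theta_\star)\asymp1$. Since $t\ge m^2$, we have $\mathbb EY\ge cp\log t$. For $m\le s\le s'$, independence of the increments gives

$$
\operatorname{Cov}(\|S_s\|^2,\|S_{s'}\|^2)=\operatorname{Var}\|S_s\|^2
=s\operatorname{Var}\|\xi_1\|^2+2s(s-1)\operatorname{tr}F^2\le Cps^2.
$$

Here we used $\mathbb E\|\xi_1\|^4\le3p^2$ and $s\ge p$. It follows that $\operatorname{Var}Y\le Cp\sum_{s'=m}^{t-1}1/s'\le Cp\log t$. By Chebyshev's inequality, $Y\ge cp\log t$ outside probability $C/(p\log t)$.

On this event, (18) and (20) give $\|\theta_t-\check\theta_t\|\ge cp\log t/t$, provided $C_3$ is large. Consider the half-space

$$\{\theta:(\theta-\check\theta_t)^\top(\theta_t-\check\theta_t)>0\}.$$

It has $\check Q_t$-mass $1/2$ and $\Pi_t$-mass at least $\Phi(cp\log t/\sqrt t)$, where $\Phi$ is the standard normal distribution function. Hence

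$$d(\Pi_t,\check Q_t)\ge c\min\{1,p\log t/\sqrt t\}.$$

By Lemma 5, $D_t(\check Q_t)\le Cp/\sqrt t$. For $C_3$ large this is at most half of the last lower bound, and (a) follows.

### Part (b)

By the triangle inequality, it suffices to prove $d(\pi_t,Q_t)\ge cp/\sqrt t$. Lower bounds of this order for Laplace approximations are due to Katsevich [4]. We give a direct proof for the present model.

Outside an additional probability $e^{-q}$,

$$\sum_{s\le t}\omega(u_\star^\top x_s)x_sx_s^\top\succeq ctI,\qquad \sup_{\|u\|=1}\sum_{s\le t}(u^\top x_s)^4\le Ct.$$

The first bound follows from (20) and (6) on $\mathcal N$, with $y=Cq$ and $\eta=c\sqrt{q/t}$. For the second, fix $u\in\mathcal N$. The variable $(\sum_s(u^\top x_s)^4)^{1/4}$ is a 1-Lipschitz function of a standard Gaussian vector, with mean at most $(3t)^{1/4}$. It exceeds its mean by $a$ with probability at most $e^{-a^2/2}$. Take $a=Ct^{1/4}$ and a union bound over $\mathcal N$, using $\sqrt t\ge q$. Convexity in $u$ extends the bound to the sphere.

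Since $|\varphi''''|\le1$, Hölder's inequality now gives, for all $\theta,v\in\mathbb R^p$,

$$\nabla^3L_t(\theta)[u_\star,v,v]\le(-c+C\|\theta-\theta_\star\|)\,t\|v\|^2. \tag{21}$$

Put

$$\delta=\theta-\hat\theta_t,\qquad \hat F=\nabla^2L_t(\hat\theta_t)\asymp t,\qquad \sigma^2=u_\star^\top\hat Fu_\star,\qquad W=u_\star^\top\hat F\delta/\sigma.$$

The distance $\|\hat\theta_t-\theta_\star\|\le C\sqrt{p/t}$ is small. So Taylor's theorem and (21) give

$$u_\star^\top\nabla L_t(\theta)=\sigma W+J(\theta),\qquad J(\theta)\le-ct\|\delta\|^2+Ct\|\delta\|^3.$$

Let $\psi(w)=e^{-w^2/2}$. The derivative of $\psi(W)e^{-L_t}$ in direction $u_\star$ integrates to zero, since both this function and its derivative are integrable. As $\partial_{u_\star}W=\sigma$, this yields

$$2\,\mathbb E_{\pi_t}[W\psi(W)]=-\sigma^{-1}\mathbb E_{\pi_t}[\psi(W)J]. \tag{22}$$

Under $Q_t$, the event $\{|W|\le C,\ \|\delta\|^2\ge cp/t\}$ has probability at least $1/2$ for suitable constants. By Lemma 5, $d(\pi_t,Q_t)\le1/4$. Hence $\mathbb E_{\pi_t}[\psi(W)\|\delta\|^2]\ge cp/t$. Lemma 5 also gives $\mathbb E_{\pi_t}\|\delta\|^3\le C(p/t)^{3/2}$. Substituting in (22),

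$$\mathbb E_{\pi_t}[W\psi(W)]\ge\frac{cp-Cp\sqrt{p/t}}{\sigma}\ge\frac{cp}{\sqrt t}.$$

By symmetry, $\mathbb E_{Q_t}[W\psi(W)]=0$. Since $|w\psi(w)|\le1$, we conclude that $d(\pi_t,Q_t)\ge cp/\sqrt t$. ∎

## 8. Proof of Theorem 3

Constants again depend only on $K,r$. We keep the definitions of $S_t,R_s,\check\theta_t$. Identity (5) and inequality (9) are deterministic and still apply.

The ratio $\zeta_{t_0}/t_0$ is small when $M$ is large. Since $\zeta_t\le\zeta_{t_0}\log(et/t_0)$,

$$\sup_{t\ge t_0}\frac{\zeta_t\log^2(et/t_0)}t\le\frac{C\zeta_{t_0}}{t_0}. \tag{23}$$

In particular, $\theta_{t_0}$ and all the $\hat\theta_t$ lie in $\mathcal B$. Taylor expansion of their first-order conditions gives

$$
S_t=O(\sqrt{t\zeta_t}),\qquad F_t(\hat\theta_t-\check\theta_t)=O(\zeta_t),\qquad
\Omega_{t_0}\Delta_{t_0}+S_{t_0}=P(\mu-\theta_\star)+O(\zeta_{t_0}).
$$

The left side of the last identity is $O(\sqrt{t_0\zeta_{t_0}})$. This proves the bound on $b_0$.

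Suppose $\|\Delta_s\|^2\le C_*\zeta_s/s\le r^2$ for $t_0\le s<t$. Then $\Omega_t\asymp t$, and $\|R_s\|\le K\|\Delta_{s-1}\|^2$ for $t_0<s\le t$. By (5),

$$t\|\Delta_t\|\le C\sqrt{t\zeta_t}+CC_*\zeta_t\log(et/t_0).$$

Choose $C_*$ large, and then $M$ large. By (23), the same bound on $\|\Delta_s\|$ then holds at $s=t$. Induction proves the estimation bound.

The Lipschitz condition gives

$$\|\Omega_t-F_t\|\le K\Big(1+t_0\|\Delta_{t_0}\|+\sum_{s<t}\|\Delta_s\|\Big)\le C\sqrt{t\zeta_t}.$$

As in the derivation of (18),

$$\Omega_t(\theta_t-\hat\theta_t)=\sum_{s=t_0+1}^tR_s+O(b_0+\zeta_t).$$

The sum is $O(\zeta_t\log(et/t_0))$, so (9) gives the bound on $d(\Pi_t,Q_t)$.

For the last assertion, replace the mean by $\theta_t-\Omega_t^{-1}E_t$, where

$$E_t=\frac12\sum_{s=t_0+1}^t\nabla^3\ell_s(\theta_{s-1})\big[(\theta_{s-1}-\theta_t)(\theta_{s-1}-\theta_t)^\top\big].$$

This is a quadratic polynomial in $\theta_t$ whose $O(p^3)$ coefficients are running sums. Taylor expansion at $\theta_{s-1}$ gives

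$$\Big\|\sum_{s=t_0+1}^tR_s-E_t\Big\|\le C\sum_{s<t}\big(\|\Delta_s\|^3+\|\Delta_s\|\|\Delta_t\|+\|\Delta_t\|^2\big)\le C\zeta_t,$$

because $\sum_s\|\Delta_s\|^3\le C\zeta_{t_0}^{3/2}t_0^{-1/2}\le C\zeta_t$. By (9), the corrected Gaussian is within $C(b_0+\zeta_t)/\sqrt t$ of $Q_t$. ∎
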